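\documentclass{article}

\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
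\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Cyclic}{\mathop{\text{\Large$\mathfrak S$}}}

\begin{document}

\title{\bf Cyclic Lorentzian and pseudo-Riemannian Lie groups of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The connected, simply-connected cyclic Lorentzian Lie groups are classified up to isometric isomorphism in all dimensions. For arbitrary signature, a connected, simply-connected cyclic metric Lie group is shown to be, in a unique way, the product of a solvable group and of groups with Lie algebra $\fsl(2,\R)\otimes\cA$ or $\fsu(2)\otimes\cA$, where $\cA$ is a local commutative Frobenius algebra. The solvable factor is a canonical semidirect product of a vector group and a group whose nilradical has codimension at most the index of the metric. This extends the Riemannian classifications of Gadea, Gonz\'alez-D\'avila and Oubi\~na and of Abid et al.
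\end{abstract}

{\footnotesize\noindent {\it Mathematics Subject Classification 2020:} 53C30, 53C50, 22E25, 17B05.}

\section{Introduction}

Let $G$ be a Lie group with a left-invariant pseudo-Riemannian metric, given by an inner product $\la\cdot,\cdot\ra$ on its Lie algebra $\fg$. The Levi-Civita connection differs from the $(-)$-connection of Cartan-Schouten by a homogeneous structure. The metric is called {\it cyclic} when this structure has no totally skew-symmetric part, so that it lies in the class $\mathcal T_1\oplus\mathcal T_2$ of Tricerri and Vanhecke \cite{TriVan}. On the Lie algebra the condition reads
\begin{equation}\label{cyc}
\Cyclic_{XYZ}\la[X,Y],Z\ra=0,\qquad X,Y,Z\in\fg .
\end{equation}

Gadea, Gonz\'alez-D\'avila and Oubi\~na \cite[Theorems 6.1, 6.2, 6.4]{GGO} classified the connected, simply-connected cyclic Riemannian Lie groups of dimension at most five. The restriction on the dimension was removed by Abid, Benayadi, Boucetta, El Ouali and Lebzioui \cite[Theorem 1.1]{Abid}.

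Less is known for indefinite metrics. Calvaruso and Castrill\'on L\'opez \cite{CalCas} treated the Lorentzian case in dimensions three and four, and Tohidfar and Zaeim \cite{TohZae} the signature $(2,2)$. Symmetric forms satisfying \eqref{cyc} are also called commutative $2$-cocycles. They were determined on simple Lie algebras by Dzhumadil'daev and Bakirova \cite{DzhBak}, and on current algebras by Dzhumadil'daev and Zusmanovich \cite{DzhZus}. The work closest to ours is that of An, Tan and Yan \cite[Theorem 1.4]{ATY}. They proved that a cyclic metric Lie algebra either is the orthogonal product of its radical and a Levi factor, or is a double extension of a smaller one with respect to $\fsl(2,\R)$, $\fsu(2)$ or $\fsl(2,\C)$.

Here we give the Lorentzian classification in every dimension. It rests on two decomposition theorems which hold in every dimension and signature.

Section \ref{secpre} contains the linear algebra that we need, and Section \ref{seccyc} some identities valid for all cyclic metrics.

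Section \ref{secnon} deals with nonsolvable groups. We prove (Theorem \ref{split}) that a cyclic metric Lie algebra is, uniquely, an orthogonal direct sum of a solvable ideal and of ideals $\fsl(2,\R)\otimes\cA$ or $\fsu(2)\otimes\cA$, with $\cA$ a local commutative Frobenius algebra, and we give all the metrics on these ideals. This replaces the recursive description of \cite{ATY} by a closed one.

In Section \ref{secsol} we show (Theorem \ref{solv}) that the solvable factor is, uniquely, an orthogonal semidirect sum of an abelian ideal and a subalgebra that we call its core. The nilradical of the core has codimension at most the index $p$, and the core is abelian exactly when the derived algebra of the solvable factor is nondegenerate. We also obtain (Proposition \ref{nil}) the optimal bound $2p+1$ for the nilpotency class, and we prove (Proposition \ref{roots}) that the root spaces of linearly independent roots commute.

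The Lorentzian classification is Theorem \ref{main}, in Section \ref{seclor}. It consists of six explicit families, together with all the coincidences among their members. We do not list the cores of index two or more; Remark \ref{two} shows what changes there.

\section{Preliminaries}
\label{secpre}

Vector spaces and algebras are finite-dimensional, and real unless otherwise stated. An {\it inner product} is a nondegenerate symmetric bilinear form, and its {\it index} is its number of negative squares. It is {\it Euclidean} if the index is $0$ and {\it Lorentzian} if the index is $1$, a negative definite line being allowed. A subspace on which it vanishes is {\it isotropic}, and has dimension at most the index. The adjoint of an operator $T$ is written $T^t$.

A {\it null splitting} of a Lorentzian space is a decomposition $\R f\oplus U\oplus\R e$ with $e,f$ null, $\la e,f\ra=1$ and $U=\{e,f\}^\perp$. The null splittings with the same line $\R e$ are exactly those given by
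\begin{equation}\label{change}
e'=s^{-1}e,\qquad f'=s\bigl(f+w-\tfrac12\la w,w\ra e\bigr),\qquad u'=u-\la u,w\ra e\quad(u\in U),
\end{equation}
where $s\ne0$ and $w\in U$. If $N$ is selfadjoint and nilpotent and $Ne=0$, then
\begin{equation}\label{null}
N(e^\perp)\subset\R e,
\end{equation}
because $N$ induces a selfadjoint nilpotent operator on the Euclidean space $e^\perp/\R e$.

A {\it selfadjoint module} of a Lie algebra $\fc$ is an inner product space with a representation $\rho$ of $\fc$ by selfadjoint operators. The commutator of two such operators is skew-adjoint, so $\rho([\fc,\fc])=0$. In particular, a Euclidean selfadjoint module is an orthogonal sum of invariant lines.

\begin{lemma}\label{modules}
Let $\fa$ be a Euclidean space, viewed as an abelian Lie algebra. A Lorentzian selfadjoint $\fa$-module is the orthogonal sum of a Euclidean one and one of the following modules $W$, where $a_0\in\fa$. \smallskip

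\noindent{\rm (a)} $W$ is a negative definite line and $\rho(X)=\la a_0,X\ra$. \smallskip

\noindent{\rm (b)} $W=\C$, $\la z,z'\ra=\mathrm{Re}(zz')$ and $\rho(X)=\la a_0,X\ra+\mathrm i\la b,X\ra$, with $0\neq b\in\fa$. \smallskip

\noindent{\rm (c)} $W=\R f\oplus U\oplus\R e$ is a null splitting and $\rho(X)=\la a_0,X\ra+N_X$, with
\[
N_Xf=PX+\la c,X\ra e,\qquad N_Xu=\la PX,u\ra e,\qquad N_Xe=0 .
\]
Here $P$ is a positive semidefinite selfadjoint operator on $\fa$, $U$ is a copy of its image, $c\in\ker P$ and $(P,c)\ne(0,0)$. \smallskip

A complete set of invariants under isometric isomorphism of modules is formed by the type, the vector $a_0$, the weights of the Euclidean summand with their multiplicities, the vector $b$ up to sign in {\rm (b)}, and the pair $(P,c)$ up to $(P,c)\mapsto(sP,s^2c)$, $s>0$, in {\rm (c)}.
\end{lemma}

\begin{proof}
The operators listed are selfadjoint. They commute, since in (c) the product $N_XN_Y$ vanishes on $e^\perp$ and sends $f$ to $\la PX,PY\ra e$.

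In the complexification of a given module, the generalized weight spaces are mutually orthogonal. Grouping conjugate weights, we get an orthogonal decomposition of the real module in which exactly one summand $M$ is not Euclidean. If its weight is not real, the inner product of $M$ is the real part of a nondegenerate complex bilinear form. Its index is then $\frac12\dim M$, so $\dim M=2$ and we have (b). The weight is determined up to conjugation.

If the weight is real, write it as $\la a_0,\cdot\ra$ and put $N_X=\rho(X)-\la a_0,X\ra$ on $M$. When all the $N_X$ vanish we have (a). Otherwise, as they are commuting nilpotent operators, the sum of their images meets their common kernel nontrivially. These two spaces are orthogonal, so their intersection is a null line $\R e$. Take a null splitting $M=\R f\oplus U_0\oplus\R e$. By \eqref{null} and selfadjointness, $N_Xf=\beta X+\la c,X\ra e$ and $N_Xu=\la\beta X,u\ra e$, for some linear map $\beta\colon\fa\to U_0$ and some $c\in\fa$. The orthogonal complement of $U=\beta(\fa)$ in $U_0$ joins the Euclidean summand. The polar decomposition identifies $\beta$ with $P=(\beta^t\beta)^{1/2}$. A change \eqref{change} with $s>0$ replaces $(P,c)$ by $(sP,s^2(c+2Pw))$, so we can arrange that $Pc=0$. This is (c).

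Finally, the line $\R e$ is canonical. Once $e$ is fixed, the numbers $\la N_Xf,N_Yf\ra=\la PX,PY\ra$ and, for $X\in\ker P$, $\la N_Xf,f\ra=\la c,X\ra$ do not depend on the choice of $f\in M$ with $\la e,f\ra=1$. Hence $(P,c)$ is determined up to the stated scaling. The remaining invariants are read from the generalized weight spaces.
\end{proof}

\begin{lemma}\label{blocks}
Let $D$ be an operator on a Euclidean space and let $\mu\in\R$. Then $D^2-\mu D$ is selfadjoint if and only if, in some orthonormal basis, $D$ is a direct sum of $1\times1$ blocks and of blocks
\begin{equation}\label{block}
\begin{pmatrix}\mu/2+\sigma&-\kappa\\ \kappa&\mu/2-\sigma\end{pmatrix},\qquad \sigma\geq0,\quad\kappa>0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $D-\mu/2=S+K$, with $S^t=S$ and $K^t=-K$. The condition is $SK+KS=0$, and the blocks satisfy it. Conversely, it implies that $S$ preserves $\ker K$ and commutes with $K^2$. On $\ker K$ we diagonalize $S$. In $(\ker K)^\perp$ take a unit vector $u$ with $Su=\sigma u$ and $K^2u=-\kappa^2u$, $\kappa>0$. Then $Ku/\kappa$ is a unit vector orthogonal to $u$, with eigenvalue $-\sigma$ for $S$. Replacing $u$ by it if necessary, we have $\sigma\geq0$. The vectors $u$ and $Ku/\kappa$ give the block \eqref{block}, and their orthogonal complement is invariant under $S$ and $K$. The result follows by induction.
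\end{proof}

\section{Cyclic metric Lie groups}
\label{seccyc}

\begin{definition}
A {\it cyclic metric Lie algebra} is a Lie algebra with an inner product, of any index, satisfying \eqref{cyc}.
\end{definition}

Connected, simply-connected cyclic metric Lie groups and their isometric isomorphisms correspond to these algebras and their isometric isomorphisms, so all proofs are carried out on the Lie algebra. Orthogonal direct sums of cyclic metric Lie algebras are cyclic. Also, \eqref{cyc} shows at once that an orthogonal semidirect sum $\fc\ltimes\fm$, with $\fm$ an abelian ideal, is cyclic if and only if $\fc$ is cyclic and $\fm$ is a selfadjoint $\fc$-module (cf.\ \cite[Lemma 5.3]{GGO}).

The next identities are a form of the anti-pre-Lie identities of Liu and Bai \cite{LiuBai}. We include their short proof.

\begin{lemma}
In a cyclic metric Lie algebra,
\begin{gather}
\Cyclic_{XYZ}\la[X,Y],[Z,W]\ra=0,\qquad \Cyclic_{XYZ}\la[W,[X,Y]],Z\ra=0,\label{bianchi}\\
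\la[[X,Y],Z],W\ra-\la Z,[[X,Y],W]\ra=\la[Y,Z],[X,W]\ra-\la[X,Z],[Y,W]\ra .\label{key}
\end{gather}
\end{lemma}

\begin{proof}
Call $\Sigma_1$ and $\Sigma_2$ the two sums in \eqref{bianchi}. Apply \eqref{cyc} to $Z,W,[X,Y]$ and sum cyclically in $X,Y,Z$. By the Jacobi identity, $\Sigma_1+\Sigma_2=0$. On the other hand, $\ad_W$ is a derivation, so
\[
\Sigma_2=\Cyclic_{XYZ}\bigl(\la[[W,X],Y],Z\ra+\la[Z,[W,X]],Y\ra\bigr)=-\Cyclic_{XYZ}\la[Y,Z],[W,X]\ra=\Sigma_1 .
\]
This proves \eqref{bianchi}. Both sides of \eqref{key} are equal to $-\la[X,Y],[Z,W]\ra$, the left one by \eqref{cyc} and the right one because $\Sigma_1=0$.
\end{proof}

For a cyclic metric Lie algebra $\fg$ we put
\[
\fa(\fg)=[\fg,\fg]^\perp,\qquad \fe(\fg)=[\fg,\fg]\cap[\fg,\fg]^\perp .
\]
The subspace $\fe(\fg)$ is isotropic. Part (i) below is known from the Riemannian case \cite{Abid}.

\begin{proposition}\label{perp}
Let $A\in\fa(\fg)$. \smallskip

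\noindent{\rm (i)} $\ad_A$ is selfadjoint and $[A,\fa(\fg)]=0$. \smallskip

\noindent{\rm (ii)} $[A,\fg]$ is an ideal of $\fg$, contained in the center of $[\fg,\fg]$.
\end{proposition}

\begin{proof}
Part (i) is \eqref{cyc} with one, respectively two, arguments in $\fa(\fg)$. The second identity in \eqref{bianchi}, with $Z=A$, says that $\ad_W\ad_A$ is selfadjoint. Thus $\ad_W\ad_A=\ad_A\ad_W^t$ for every $W$, and the image of $\ad_A$ is an ideal. The same relation gives
\[
\ad_{[X,Y]}\ad_A=\ad_A[\ad_X^t,\ad_Y^t]=-\ad_A\ad_{[X,Y]}^t=-\ad_{[X,Y]}\ad_A ,
\]
so $\ad_{[X,Y]}\ad_A=0$.
\end{proof}

\section{Nonsolvable cyclic metric Lie groups}
\label{secnon}

In this section $\fs$ stands for $\fsl(2,\R)$ or $\fsu(2)$, and $B$ for its Killing form. A symmetric bilinear map $\Phi$ on $\fs$, with values in a vector space, is {\it traceless} if
\[
\tr_B\Phi=\sum_{i=1}^3\frac{\Phi(x_i,x_i)}{B(x_i,x_i)}=0
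\]
for a $B$-orthogonal basis $\{x_1,x_2,x_3\}$. By a {\it Frobenius algebra} we mean a commutative associative algebra $\cA$ with unit, with a linear form $\tau$ such that $(a,b)\mapsto\tau(ab)$ is nondegenerate. For instance, $\R$, $\C$ and $\R[t]/(t^n)$ carry such forms.

\begin{example}\label{current}
The metric Lie algebra $\fs(\cA,\Phi)$.

Let $(\cA,\tau)$ be a Frobenius algebra. Let $\Phi\colon\fs\times\fs\to\cA$ be symmetric, bilinear and traceless, with $\det(\Phi(x_i,x_j))$ invertible in $\cA$. We denote by $\fs(\cA,\Phi)$ the space $\fs\otimes\cA$ with
\[
[x\otimes a,y\otimes b]=[x,y]\otimes ab,\qquad \la x\otimes a,y\otimes b\ra=\tau\bigl(ab\,\Phi(x,y)\bigr).
\]
This form has the same kernel as the $\cA$-bilinear extension of $\Phi$, so the condition on the determinant is equivalent to its nondegeneracy. If $k=B([x_1,x_2],x_3)$, then $[x_1,x_2]=kx_3/B(x_3,x_3)$, and likewise after a cyclic permutation. Therefore the alternating map $\Cyclic_{xyz}\Phi([x,y],z)$ takes the value $k\,\tr_B\Phi=0$ on $(x_1,x_2,x_3)$, and $\fs(\cA,\Phi)$ is cyclic. Cocycles of this kind appear in \cite[Section 4]{DzhZus}.
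\end{example}

The point of \eqref{key} is that it does not contain $[Z,W]$. For $X,Y$ in a subalgebra, it only involves the structure of $\fg$ as a module over that subalgebra. Let $V_m$ be the irreducible $\fsl(2,\C)$-module of highest weight $m$.

\begin{lemma}\label{sl2}
Let $\psi\colon V_m\times V_n\to\C$ be a nonzero bilinear form such that
\begin{equation}\label{psi}
\psi([x,y]z,w)-\psi(z,[x,y]w)=\psi(yz,xw)-\psi(xz,yw)
\end{equation}
for all $x,y\in\fsl(2,\C)$, $z\in V_m$, $w\in V_n$. Then either $m=n=0$, or $m=n=2$ and $\psi$ is a symmetric traceless form on the adjoint module.
\end{lemma}

\begin{proof}
The solutions of \eqref{psi} are permuted by $SL(2,\C)$, so they form a submodule $\mathcal N$ of $(V_m\otimes V_n)^*$. Take a basis with $[h,x_\pm]=\pm2x_\pm$ and $[x_+,x_-]=h$. If $z$ and $w$ have weights $i$ and $j$, then \eqref{psi} for $(x,y)=(h,x_\mp)$ gives
\begin{align}
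(i+2)\,\psi(z,x_-w)&=(j+2)\,\psi(x_-z,w),\label{minus}\\
(i-2)\,\psi(z,x_+w)&=(j-2)\,\psi(x_+z,w).\label{plus}
\end{align}
Let now $\psi$ be a lowest weight vector of $\mathcal N$, of weight $-k\leq0$. Then $\psi(z,w)=0$ unless $i+j=k$, and $\psi(z,x_-w)=-\psi(x_-z,w)$. So \eqref{minus} becomes $(i+j+4)\psi(x_-z,w)=0$. A nonzero value of $\psi(x_-z,w)$ would require $i+j+4=k+6>0$. Hence $\psi$ vanishes on $x_-V_m\times V_n$ and on $V_m\times x_-V_n$. It follows that $\psi(z_0,w_0)\ne0$ for highest weight vectors $z_0,w_0$, and that $k=m+n$. By the Clebsch-Gordan formula, $\mathcal N$ is the irreducible component of dimension $m+n+1$.

Taking $(z,w)=(x_-z_0,w_0)$ and $(z_0,x_-w_0)$ in \eqref{plus}, we get $m(n-2)=0$ and $n(m-2)=0$. So $m=n\in\{0,2\}$. For $m=n=2$, the component of dimension five is the space of symmetric traceless forms.
\end{proof}

The way in which an algebra is attached to $\fs$ in the next proof goes back to Tits \cite{Tit}.

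\begin{proposition}\label{off}
Let $\fg$ be a cyclic metric Lie algebra containing $\fs$ as a subalgebra. Then $\fg$ is the orthogonal direct sum of two ideals: the centralizer $\fz$ of $\fs$, and an ideal $\fp$ isometrically isomorphic to some $\fs(\cA,\Phi)$.
\end{proposition}

\begin{proof}
Decompose $\fg_\C$ into irreducible $\fs_\C$-modules. By \eqref{key}, the pairing between any two of them satisfies \eqref{psi}. As the inner product is nondegenerate, Lemma \ref{sl2} shows that only trivial and adjoint modules occur, and that the former are orthogonal to the latter. Thus $\fg=\fz\oplus\fp$ orthogonally, where $\fp=[\fs,\fg]$, and evaluation identifies $\fs\otimes\cA$ with $\fp$, where $\cA=\mathrm{Hom}_\fs(\fs,\fg)$. Denote the inclusion $\fs\to\fg$ by $1\in\cA$. By the same lemma, each form
\[
\varphi_{a,b}(x,y)=\la x\otimes a,y\otimes b\ra,\qquad a,b\in\cA,
\]
is symmetric and traceless.

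The invariant bilinear maps from $\fs\times\fs$ to $\fs$ and to $\R$ are the multiples of the bracket and of $B$. So
\[
[x\otimes a,y\otimes b]=[x,y]\otimes ab+B(x,y)\,\delta(a,b),
\]
for a commutative product on $\cA$ with unit $1$ and a bilinear map $\delta\colon\cA\times\cA\to\fz$. For $d\in\fz$ we have $[d,x\otimes a]=x\otimes da$, where $da=\ad_d\circ a$. Condition \eqref{cyc} for $d$, $x\otimes a$, $y\otimes b$ is
\[
\varphi_{da,b}-\varphi_{a,db}+\la\delta(a,b),d\ra B=0 .
\]
Taking traces, and using that $\fz$ is nondegenerate, we obtain
\begin{equation}\label{delta}
\delta=0,\qquad \varphi_{da,b}=\varphi_{a,db}.
\end{equation}
In particular $\fp$ is an ideal. Since $x\otimes a$ and $x\otimes b$ commute, so do their adjoint operators. Applying these to $y\otimes c$, with $[x,[x,y]]\ne0$, we find $a(bc)=b(ac)$. Hence $\cA$ is associative.

Next, \eqref{cyc} for $x\otimes a$, $y\otimes b$, $y\otimes1$ says that $\psi=\varphi_{ab,1}-\varphi_{a,b}$ satisfies $\psi([x,y],y)=0$. By polarization $\psi$ is invariant, so it is a multiple of $B$. Being traceless, it is zero:
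\begin{equation}\label{frob}
\varphi_{a,b}=\varphi_{ab,1}.
\end{equation}
Each $d\in\fz$ acts on $\cA$ as a derivation, and $d1=0$. By \eqref{delta} and \eqref{frob},
\[
2\varphi_{da,b}=\varphi_{da,b}+\varphi_{a,db}=\varphi_{d(ab),1}=\varphi_{ab,d1}=0 .
\]
Since $\fp$ is nondegenerate, $da=0$. Therefore $[\fz,\fp]=0$ and $\fz$ is an ideal.

By \eqref{frob}, the isomorphism $\fp\to\fp^*$ given by the inner product is $\cA$-linear. So $\cA^{\oplus3}\cong(\cA^*)^{\oplus3}$ as $\cA$-modules, and $\cA\cong\cA^*$ by the Krull-Schmidt theorem. The image $\tau$ of $1$ under such an isomorphism makes $\cA$ a Frobenius algebra. Define $\Phi(x,y)\in\cA$ by $\tau(a\,\Phi(x,y))=\varphi_{a,1}(x,y)$ for all $a$. Then $\Phi$ is symmetric and traceless, and \eqref{frob} gives $\fp=\fs(\cA,\Phi)$.
\end{proof}

\begin{theorem}\label{split}
A connected, simply-connected Lie group with a left-invariant metric of any signature is cyclic if and only if its metric Lie algebra is an orthogonal direct sum of ideals
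\[
\fg=\fr\oplus\fs_1(\cA_1,\Phi_1)\oplus\dots\oplus\fs_r(\cA_r,\Phi_r),\qquad r\geq0,
\]
where $\fr$ is solvable and cyclic, each $\fs_j$ is $\fsl(2,\R)$ or $\fsu(2)$, and each $\cA_j$ is a local Frobenius algebra. These ideals are unique up to order, and they determine the algebras $\cA_j$ up to isomorphism.
\end{theorem}

\begin{proof}
Such a sum is cyclic by Example \ref{current}. Conversely, if $\fg$ is not solvable, a Levi factor of $\fg$ contains $\fsl(2,\R)$ or $\fsu(2)$. So Proposition \ref{off} and induction on the dimension give a decomposition of the stated form, except that the algebras need not be local. Each of them is a product of local algebras, and this splits $\fs(\cA,\Phi)$ into orthogonal ideals of the same kind.

For the uniqueness, the sum $\fp$ of the ideals $\fs_j\otimes\cA_j$ is the last term of the derived series of $\fg$, and $\fr=\fp^\perp$. An operator on $\fp$ commuting with $\ad(\fp)$ preserves each $\fs_j\otimes\cA_j$, since these ideals are perfect. On each of them it has the form $1\otimes T$, by Schur's lemma, and $T(ab)=aT(b)$. So these operators form the algebra $\cA_1\times\dots\times\cA_r$, and our ideals are the images of its primitive idempotents.
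\end{proof}

In particular, a perfect Lie algebra admits a cyclic metric if and only if it is a direct sum of algebras $\fsl(2,\R)\otimes\cA$ and $\fsu(2)\otimes\cA$ with $\cA$ Frobenius. The next consequence can also be deduced from the results of \cite{ATY}.

\begin{corollary}\label{low}
If the index is at most two, then $\cA_j=\R$ for every $j$.
\end{corollary}

\begin{proof}
If the local algebra $\cA_j$ is not a field, it contains some $a\ne0$ with $a^2=0$, and $\fs_j\otimes a$ is an isotropic subspace of dimension three. If $\cA_j=\C$, multiplication by $\mathrm i$ reverses the sign of the inner product, which therefore has index three.
\end{proof}

\section{Solvable cyclic metric Lie groups}
\label{secsol}

We recall that the nilradical of a solvable Lie algebra is the set of its $\ad$-nilpotent elements, and that it contains the derived algebra.

\begin{definition}
A {\it core} is a solvable cyclic metric Lie algebra $\fc$ such that $\ad_A$ is nilpotent for every $A\in\fa(\fc)$. A selfadjoint $\fc$-module $(\fm,\rho)$, possibly zero, is {\it admissible} if $\rho(A)$ is invertible for some $A\in\fa(\fc)$.
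\end{definition}

Equivalently, $\fm$ is admissible if none of its complex weights vanishes on $\fa(\fc)$.

\begin{theorem}\label{solv}
The Lie algebra $\fr$ of a solvable cyclic metric Lie group of index $p$ is, in a unique way, an orthogonal semidirect sum $\fc\ltimes\fm$ of a core $\fc$ and an abelian ideal $\fm$ which is an admissible $\fc$-module. Moreover: \smallskip

\noindent{\rm (i)} $\fe(\fc)=\fe(\fr)$, and the orthogonal complement of this subspace in $\fc$ is a nilpotent ideal of $\fc$, of codimension at most $p$. \smallskip

\noindent{\rm (ii)} $\fc$ is abelian if and only if $[\fr,\fr]$ is nondegenerate.
\end{theorem}

\begin{proof}
By Proposition \ref{perp}, $\fa=\fa(\fr)$ acts on $\fr$ by commuting selfadjoint operators. Choose $A_0\in\fa$ at which none of the nonzero complex weights of this action vanishes. For $k>\dim\fr$, let $\fc$ and $\fm$ be the kernel and the image of $\ad_{A_0}^k$. Then $\fr=\fc\oplus\fm$ orthogonally, $\ad_{A_0}$ is invertible on $\fm$, and every element of $\fa$ acts nilpotently on $\fc$. Being the generalized kernel of a derivation, $\fc$ is a subalgebra, and it contains $\fa$.

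By Proposition \ref{perp}\,(ii), $[A_0,\fr]$ is an abelian ideal on which all the operators $\ad_X$ commute. Hence $\fm=\ad_{A_0}^{k-1}[A_0,\fr]$ is an abelian ideal too. Since $\fm=[A_0,\fm]$, we have
\begin{equation}\label{same}
[\fr,\fr]=[\fc,\fc]\oplus\fm,\qquad \fa(\fr)=\fa(\fc),\qquad\fe(\fr)=\fe(\fc).
\end{equation}
So $\fc$ is a core and $\fm$ is admissible.

The equalities \eqref{same} hold for any decomposition as in the statement. Thus $\fc$ must be the common generalized kernel of the operators $\ad_A$, $A\in\fa(\fr)$, and $\fm=\fc^\perp$. This is the uniqueness.

The orthogonal complement of $\fe(\fc)$ in $\fc$ is $[\fc,\fc]+\fa(\fc)$. It contains $[\fc,\fc]$ and lies in the nilradical, and $\dim\fe(\fc)\leq p$, so (i) holds. If $\fe(\fc)=0$, then $\fc=[\fc,\fc]+\fa(\fc)$ is nilpotent, so it is generated by $\fa(\fc)$, which is abelian. The converse in (ii) is clear from \eqref{same}.
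\end{proof}

For $p=0$ the core is abelian and $\fm$ is a sum of invariant lines. Also, $\fsu(2)$ has no definite traceless form. So Theorems \ref{split} and \ref{solv} contain the Riemannian classification of \cite{GGO,Abid}. The case $p=0$ of the following result is in \cite[Proposition 5.5]{GGO} and \cite{Abid}.

\begin{proposition}\label{nil}
In a cyclic metric Lie algebra of index $p$, every nilpotent subalgebra has class at most $2p+1$, and every solvable subalgebra has derived length at most $2+\lfloor\log_2(2p+1)\rfloor$.
\end{proposition}

\begin{proof}
Let $\fn=\fn^1\supset\dots\supset\fn^c\supset\fn^{c+1}=0$ be the lower central series of a subalgebra of class $c$. We claim that $\la\fn^i,\fn^j\ra=0$ if $i+j\geq c+2$. This is trivial for $i=1$. For $i>1$, take $X\in\fn$, $Y\in\fn^{i-1}$ and $Z\in\fn^j$. Then $[Y,Z]=0$, and $\la[Z,X],Y\ra=0$ by induction on $i$. So $\la[X,Y],Z\ra=0$ by \eqref{cyc}, which proves the claim. For $i=\lceil c/2\rceil+1$ the space $\fn^i$ is thus isotropic, and its dimension is at least $c+1-i=\lfloor c/2\rfloor$. Hence $c\leq2p+1$.

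If a solvable subalgebra has derived length $d\geq2$, its derived algebra is nilpotent of class at least $2^{d-2}$. This gives the second bound.
\end{proof}

\begin{example}
Give $\R\{e_0,\dots,e_{2p}\}$ the inner product $\la e_i,e_j\ra=\delta_{i+j,2p}$, of index $p$, and put $e_i=0$ for $i>2p$. The operator $e_i\mapsto e_{i+1}$ is selfadjoint. The orthogonal semidirect sum $\R\ltimes\R^{2p+1}$ that it defines, with $\R$ Euclidean, is cyclic and nilpotent of class $2p+1$. So the first bound is attained for every $p$.

The same inner product is cyclic for the truncated Witt bracket $[e_i,e_j]=(j-i)e_{i+j}$. The $k$th derived algebra is spanned by the $e_i$ with $i\geq2^k-1$, so the derived length is $1+\lfloor\log_2(2p+1)\rfloor$. Thus the second bound is within one of the best possible.
\end{example}

The next property restricts the cores of any index. For a Cartan subalgebra $\fh$ of $\fg_\C$ and $\alpha\in\fh^*$, let $\fg_\alpha$ be the generalized weight space.

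\begin{proposition}\label{roots}
Let $\fg$ be a cyclic metric Lie algebra. If $\alpha$ and $\beta$ are linearly independent roots, then $\la\fg_\alpha,\fg_\beta\ra=0$ and $[\fg_\alpha,\fg_\beta]=0$.
\end{proposition}

\begin{proof}
In each generalized weight space choose a basis in which $\fh$ acts by upper triangular matrices, and order pairs and triples of basis vectors lexicographically. Suppose that $(Z,W)$ is the first pair in $\fg_\alpha\times\fg_\beta$ with $\la Z,W\ra\ne0$. Roots vanish on $[\fh,\fh]$, so \eqref{key} with $X,Y\in\fh$ gives $\alpha(Y)\beta(X)=\alpha(X)\beta(Y)$, a contradiction.

Now let $\gamma$ be any weight, possibly zero, and put $\sigma=\alpha+\beta+\gamma$. On $\fg_\alpha\times\fg_\beta\times\fg_\gamma$ consider
\[
T_1=\la[Y,Z],X\ra,\qquad T_2=\la[Z,X],Y\ra,\qquad T_3=\la[X,Y],Z\ra .
\]
Their sum is zero, and we must show that $T_3=0$. Suppose not. Then at least two of them are nonzero. If $\sigma\neq0$, the first part shows that two of $\alpha,\beta,\gamma$ are multiples of $\sigma$. Then so is the third, which is impossible. If $\sigma=0$, let $(t_1,t_2,t_3)$ be the first nonzero value of $(T_1,T_2,T_3)$ on a triple of basis vectors. The first identity in \eqref{bianchi}, with $W\in\fh$, gives $t_1\alpha+t_2\beta+t_3\gamma=0$. So $t_1=t_2=t_3$, which contradicts $t_1+t_2+t_3=0$.
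\end{proof}

\section{Classification of connected, simply-connected cyclic Lorentzian Lie groups}
\label{seclor}

We first determine the Lorentzian cores. They are given by a cyclic analogue of the double extension of Medina and Revoy \cite{MedRev}. For $\mu=0$ it is a central double extension in the sense of \cite{ATY}.

\begin{example}\label{wave}
The metric Lie algebra $\fc(V,D,\mu,l)$.

Let $V$ be a Euclidean space, possibly zero, $D$ an operator on $V$, $\mu\in\R$ and $l\in V$. On the Lorentzian space with null splitting $\R f\oplus V\oplus\R e$, consider the brackets
\begin{equation}\label{br}
[f,e]=\mu e,\qquad[f,u]=Du+\la l,u\ra e,\qquad[u,v]=\omega(u,v)e,\qquad[e,u]=0,
\end{equation}
where $u,v\in V$ and $\omega$ is a $2$-form on $V$. The only nontrivial instance of \eqref{cyc} is that for $f,u,v$, and it says that
\begin{equation}\label{omega}
\omega(u,v)=\la u,Dv\ra-\la Du,v\ra .
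\end{equation}
The Jacobi identity amounts to $\mu\,\omega(u,v)=\omega(Du,v)+\omega(u,Dv)$. Under \eqref{omega} the right-hand side is $\la u,D^2v\ra-\la D^2u,v\ra$. So the identity holds exactly when $D^2-\mu D$ is selfadjoint, that is, when $D$ has the form given in Lemma \ref{blocks}. We denote the resulting solvable cyclic metric Lie algebra by $\fc=\fc(V,D,\mu,l)$.

The vector $e$ belongs to $[\fc,\fc]$ if and only if
\begin{equation}\label{proper}
\mu\ne0,\qquad\text{or}\quad D\neq D^t,\qquad\text{or}\quad l\notin(\ker D)^\perp .
\end{equation}
In that case
\begin{equation}\label{parts}
[\fc,\fc]=D(V)\oplus\R e,\qquad\fa(\fc)=\ker D^t\oplus\R e,\qquad\fe(\fc)=\R e .
\end{equation}
Then $\fa(\fc)$ lies in the nilpotent ideal $V\oplus\R e$, and $\fc$ is a core.
\end{example}

\begin{proposition}\label{cores}
The nonabelian Lorentzian cores are the algebras $\fc(V,D,\mu,l)$ satisfying \eqref{proper}.
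\end{proposition}

\begin{proof}
Let $\fc$ be such a core. By Theorem \ref{solv}, $\fe(\fc)$ is a null line $\R e$ and $\fn=e^\perp$ is a nilpotent ideal. Since $e\in\fa(\fc)$, the operator $\ad_e$ is selfadjoint and nilpotent. So $[e,\fn]\subset\R e$ by \eqref{null}, and $[e,\fn]=0$ because $\fn$ is nilpotent. By selfadjointness, $[e,\fc]\subset\fn^\perp=\R e$. The quotient $\fn/\R e$ is nilpotent and inherits a cyclic Euclidean inner product, so it is abelian by Proposition \ref{nil}. Hence the brackets have the form \eqref{br} in any null splitting $\R f\oplus V\oplus\R e$. Finally, \eqref{proper} holds because $e\in[\fc,\fc]$.
\end{proof}

In the next statement $v_1,\dots,v_k$, $k\geq0$, is an orthonormal basis of the Euclidean space $\R^k$, the displayed summands are mutually orthogonal, and the brackets which are not mentioned are zero. In every case except (5), $\fa$ is an abelian subalgebra and
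\[
[X,v_i]=\la a_i,X\ra v_i\quad(X\in\fa),\qquad a_1,\dots,a_k\in\fa\setminus\{0\}.
\]

\begin{theorem}\label{main}
A connected, simply-connected Lorentzian Lie group of any dimension is cyclic if and only if it is isometrically isomorphic to a metric direct product
\[
G_0\times\widetilde{SL(2,\R)}\times\dots\times\widetilde{SL(2,\R)},
\]
with $r\geq0$ factors $\widetilde{SL(2,\R)}$, each with a cyclic Riemannian metric, where the metric Lie algebra of $G_0$ is one of the following. \smallskip

\noindent$(1)$ $\fa\oplus\R^k$, with $\fa$ Lorentzian. \smallskip

\noindent$(2)$ $\fa\oplus W\oplus\R^k$, with $\fa$ Euclidean and $[X,w]=\rho(X)w$ for $w\in W$, where $W$ is the module in \emph{Lemma \ref{modules}\,(a)} and $a_0\neq0$. \smallskip

\noindent$(3)$ The same, with $W$ as in \emph{Lemma \ref{modules}\,(b)} and $a_0$ arbitrary. \smallskip

\noindent$(4)$ The same, with $W$ as in \emph{Lemma \ref{modules}\,(c)} and $a_0\neq0$. \smallskip

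\noindent$(5)$ $\fc(V,D,\mu,l)\oplus\R^k$, where $D$ is an orthogonal sum of $1\times1$ blocks and of blocks \eqref{block}, condition \eqref{proper} holds, and
\[
[f,v_i]=\nu_iv_i,\quad[u,v_i]=\la a_i,u\ra v_i\quad(u\in V),\qquad\nu_i\in\R,\quad a_i\in\ker D^t\setminus\{0\}.
\]

\noindent$(6)$ $\fs\oplus\fa\oplus\R^k$, with $\fa$ Euclidean, where $\fs$ is $\fsl(2,\R)$ or $\fsu(2)$ with a traceless Lorentzian inner product. \smallskip

The factors are unique up to order and isometric isomorphism, and the six families are disjoint. Two members of a family are isometrically isomorphic if and only if their data differ by a linear isometry of $\fa$ (of $V$ in case $(5)$), a permutation of $1,\dots,k$, and the following changes: \smallskip

\noindent in $(3)$, $b\mapsto\pm b$; \smallskip

\noindent in $(4)$, $(P,c)\mapsto(sP,s^2c)$, with $s>0$; \smallskip

\noindent in $(5)$, with $s\neq0$ and $w\in V$,
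\begin{equation}\label{equiv}
(D,\mu,l,\nu_i)\mapsto\Bigl(sD,\;s\mu,\;s^2\bigl(l+(2D^t-D-\mu)w\bigr),\;s\bigl(\nu_i+\la a_i,w\ra\bigr)\Bigr);
\end{equation}

\noindent in $(6)$, the action of an automorphism of $\fs$ on its inner product.
\end{theorem}

\begin{proof}
By Theorem \ref{split} and Corollary \ref{low}, the cyclic Lorentzian Lie algebras are the orthogonal direct sums of a solvable cyclic ideal $\fr$ and of three-dimensional simple ideals with traceless inner products, exactly one summand being Lorentzian and the others Euclidean. The summands are unique, and the Euclidean simple ones are copies of $\fsl(2,\R)$. By Theorem \ref{solv}, giving $\fr$ up to isometric isomorphism is the same as giving the pair formed by a core $\fc$ and an admissible module $\fm$. A Euclidean core is abelian, and a Euclidean module is an orthogonal sum of invariant lines, determined by its weights. There are four cases.

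{\it First case}. A simple summand is Lorentzian. Then $\fc=\fa$ is abelian and Euclidean, and $\fm=\R^k$ has nonzero weights $\la a_i,\cdot\ra$. This gives (6), with the stated equivalence.

{\it Second case}. The core is Lorentzian and abelian. In the same way we get (1).

{\it Third case}. The module is Lorentzian. Then $\fc=\fa$ is abelian and Euclidean, and admissibility means that no weight is zero. Lemma \ref{modules} gives (2), (3) and (4), with the stated equivalences.

{\it Fourth case}. The core is Lorentzian and not abelian. By Proposition \ref{cores} and Lemma \ref{blocks}, $\fc=\fc(V,D,\mu,l)$ is as in (5). The weights $\lambda_i$ of $\fm=\R^k$ are arbitrary linear forms which vanish on $[\fc,\fc]$ but not on $\fa(\fc)$. By \eqref{parts}, this means that $\lambda_i(e)=0$, that $\lambda_i|_V=\la a_i,\cdot\ra$ with $0\neq a_i\in\ker D^t$, and that $\nu_i=\lambda_i(f)$ is arbitrary. This gives (5).

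In this case the line $\R e=\fe(\fc)$ is canonical. So, apart from an isometry of $V$ and the order of the weights, the data depend only on the null splitting, which can be changed by \eqref{change}. We have $[f',e']=s\mu e'$ and
\begin{align*}
[f',u']&=sDu+s\bigl(\la l,u\ra+\omega(w,u)-\mu\la u,w\ra\bigr)e\\
&=s(Du)'+s^2\bigl\la l+(2D^t-D-\mu)w,\,u\bigr\ra e'.
\end{align*}
Also $\lambda_i(u')=\la a_i,u\ra$ and $\lambda_i(f')=s(\nu_i+\la a_i,w\ra)$. This is \eqref{equiv}.

The four cases, and the three types within the third one, are distinguished by invariant properties. Hence the families are disjoint.
\end{proof}

\begin{corollary}
The connected, simply-connected, nonabelian nilpotent cyclic Lorentzian Lie groups are those with Lie algebra $\fc(V,D,0,l)$, where $D^2=0$ and $(D,l)\neq(0,0)$.
\end{corollary}

\begin{proof}
A nilpotent cyclic metric Lie algebra is a core, so Proposition \ref{cores} applies. The algebra $\fc(V,D,\mu,l)$ is nilpotent exactly when $\mu=0$ and $D$ is nilpotent. Then $D^2$ is selfadjoint and nilpotent, hence zero, and \eqref{proper} reduces to $(D,l)\neq(0,0)$.
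\end{proof}

\begin{remark}\label{two}
For index $p\geq2$, Theorems \ref{split} and \ref{solv} reduce the classification to that of the cores and their admissible modules, which we have not carried out. Two features of the Lorentzian case are already lost for $p=2$.

First, any list would include the classification of pairs $(S_1,S_2)$ of traceless symmetric $m\times m$ matrices under simultaneous orthogonal conjugation, for all $m$. Indeed, let $\fa=\R A_0\oplus\R^m$ be Euclidean, with $A_0$ a unit vector orthogonal to $\R^m$. For $j=1,2$, let $W_j$ be the module in Lemma \ref{modules}\,(c) with $a_0=jA_0$, $c=0$ and $P=0\oplus\exp S_j$. The condition $\det\exp S_j=1$ fixes the scale of $P$. So, by Theorem \ref{solv} and Lemma \ref{modules}, two of the algebras $\fa\ltimes(W_1\oplus W_2)$ are isometrically isomorphic exactly when their pairs are orthogonally conjugate.

Second, for a nonabelian core $\fc$ the space $\fe(\fc)$ may contain no nonzero ideal. Let $\fc=\R\{h,x,y,z,w\}$, with nonzero brackets and products
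\begin{gather*}
[h,x]=x,\quad[h,y]=-y,\quad[h,w]=w,\quad[x,y]=z,\quad[z,x]=w,\\
\la x,y\ra=\la x,w\ra=\la y,y\ra=1,\qquad\la h,z\ra=-2 .
\end{gather*}
The only triples of distinct basis vectors giving nonzero terms in \eqref{cyc} are $(h,x,y)$ and $(h,x,w)$, and the sums are $1-2+1$ and $1+0-1$. So $\fc$ is cyclic, of index two. It is a core with $\fa(\fc)=\fe(\fc)=\R z$, and this line is not an ideal.
\end{remark}

\end{document}
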